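\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bkg}{\boldsymbol{\kappa}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\condD}{(\mathcal{D})}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\SF}{\operatorname{sf}}

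\begin{document}
\title{The no-fold condition and valley edge states\\ in honeycomb structures of arbitrary contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study elliptic operators $\bbA=-\nabla\cdot\sigma\nabla+V$ on $\R^2$ whose coefficients are real, bounded, possibly discontinuous, and invariant under all symmetries of the honeycomb tiling, reflections included. The theory of edge states in such media relies on the spectral no-fold condition, a global hypothesis on the dispersion surfaces which has been verified only in asymptotic regimes. We prove that for zigzag edges it holds whenever the Dirac point joins the first two bands. We also prove that it then holds in all directions if and only if a single inequality is satisfied at the midpoint of a side of the Brillouin zone.

We deduce a valley Hall theorem with no asymptotic parameter. A zigzag wall between two mirror image perturbations of $\bbA$, whether sharp or smooth, carries an edge state at every energy of the bulk gap that lies in an explicit window. In the nearest neighbor model the analogous window cannot be enlarged. For high contrast photonic crystals with mirror symmetric inclusions, this gives edge states without any unverified spectral hypothesis, and answers a question of Cassier and Weinstein.
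\end{abstract}

\section{Introduction and summary of the results}

\subsection{Introduction}

The subject of this article is the operator
\[
\bbA=-\nabla\cdot\sigma\nabla+V\quad\text{on }L^2(\R^2),
\]
with coefficients that have the symmetries of a honeycomb. For $\sigma=1$ it models an electron in graphene. For $V=0$ it describes transverse electric waves in a photonic crystal. Its dispersion surfaces typically meet in conical points, called \emph{Dirac points}, above the vertices of the Brillouin zone \cite{FW12,BC18,LWZ19}. If the medium is perturbed in opposite ways on the two sides of a line, a spectral gap opens on each side, and waves with energy in the gap are guided along the line. These \emph{edge states} are responsible for the valley Hall effect.

The constructions of edge states in \cite{FLW16,LWZ19,Dr19a,DW20,AW26} need two assumptions. The first is the \emph{spectral no-fold condition}: among quasi-momenta whose component along the edge is that of the Dirac point, the Dirac energy is reached only at Dirac points. Without it the perturbation need not open a gap. The second is that the perturbation is asymptotically small.

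The no-fold condition is a global property of the band structure. It has been checked where the bands are close to explicit ones, namely for weak potentials and for deep potential wells. Photonic crystals made of high contrast inclusions belong to neither regime. Cassier and Weinstein \cite{CW21} analyzed their Dirac points and asked for a study of their edge states.

\emph{Our aim is to remove both assumptions for the lowest Dirac point and the zigzag edge.} The only addition to the usual definition of a honeycomb medium is reflection symmetry. It is present in graphene and in crystals of circular inclusions.

\subsection{A brief description of the mathematical problem}

Let $\Lambda$ be the triangular lattice and $R$ the rotation by $2\pi/3$; see Section \ref{sec.not}. The origin is at the center of a hexagon of the tiling. Throughout, $\sigma,V\in L^\infty(\R^2)$ are real and $\Lambda$-periodic, $\inf\sigma>0$, and
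\begin{equation}\label{eq.sym}
\sigma\text{ and }V\text{ are invariant under }R,\quad (x,y)\mapsto(-x,y),\quad (x,y)\mapsto(x,-y).
\end{equation}
After adding a constant, we assume $V\ge0$.

Let $\lambda_1(\bk)\le\lambda_2(\bk)\le\cdots$ be the eigenvalues of $\bbA$ on the space $L^2_{\bk}$ of $\bk$-quasi-periodic functions. At the vertex $\bK$ of the Brillouin zone, $L^2_{\bK}$ is the sum of the eigenspaces $L^2_{\bK,1}$, $L^2_{\bK,\tau}$, $L^2_{\bK,\overline\tau}$ of the rotation $u\mapsto u\circ R^{-1}$, where $\tau=\rme^{2\pi\rmi/3}$. We set
\[
\lambda_D:=\lambda_1(\bK)
\]
and consider the condition
\begin{itemize}
\item[$\condD$] $\lambda_D$ is not an eigenvalue of $\bbA$ in $L^2_{\bK,1}$.
\end{itemize}
It holds exactly when the first two bands meet in a Dirac point at $\bK$; see Theorem \ref{th.global} and Remark \ref{rem.D}. The $y$-axis is a zigzag direction, and the zigzag no-fold condition concerns the line through $\bK$ parallel to the $k_x$-axis.

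\subsection{Summary of main results}

\begin{enumerate}
\item \emph{Theorem \ref{th.global}, Global position of the first two dispersion surfaces:} Assume $\condD$. Away from the Dirac points, the first surface lies strictly below $\lambda_D$, and along the zigzag lines the second surface lies strictly above $\lambda_D$. Thus \emph{the zigzag no-fold condition is automatic}. Moreover, the energy $\lambda_D$ is attained only at the Dirac points, and separates the two bands, if and only if
\[
\lambda_2(\bM)>\lambda_D ,
\]
where $\bM$ is the midpoint of a side of the Brillouin zone. In that case the medium is a semimetal and the no-fold condition holds for every edge direction. No regularity or size condition is placed on the coefficients.

\item \emph{Theorem \ref{th.edge} and Corollary \ref{cor.edge}, Valley edge states:} Consider a medium which is periodic along the $y$-axis and which tends, as $x\to\pm\infty$, to two periodic media that are mirror images of each other. The transition may be abrupt, and need not be symmetric. Assume that its coefficients differ from those of $\bbA$ by at most $\eps\sigma$ and $\eta$. Then there is an edge state at every energy $\lambda$ in the bulk gap such that
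\[
(1+\eps)\lambda_-+\eta<\lambda<(1-\eps)\lambda_+-\eta .
\]
The numbers $\lambda_-<\lambda_D<\lambda_+$ are read off the bands of $\bbA$ on two lines, one on each side of the Dirac point. More precisely, the net number of edge bands which cross $\lambda$ between these lines is odd.

\item \emph{Theorem \ref{th.contrast}, High contrast crystals:} For the operators $\bbA_g$ of \cite{CW21}, with mirror symmetric inclusions and large contrast $g$, all hypotheses are verified. We detune the two families of inclusions in opposite ways on the two sides of a zigzag line. This produces edge states at the Dirac energy, for every nonzero detuning allowed by the window above.
\end{enumerate}

The first result comes from two observations. By a nodal argument, $\lambda_2(\boldsymbol 0)>\lambda_1(\bK)$ for every medium. Next, a change of unknowns makes the Bloch problem on the line through $\boldsymbol 0$, $\bK$ and $\bM$ depend affinely on one parameter. Information at these three points therefore extends to the whole line. Dirichlet and Neumann bracketing on a strip then extends it to the Brillouin zone.

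\subsection{Connection to previous analytical works on edge states}

The no-fold condition was introduced by Fefferman, Lee-Thorp and Weinstein \cite{FLW16}. For weak potentials and the zigzag edge they showed that it holds if the Dirac point joins the first two bands, and fails if it joins the second and third. In the strong binding regime it follows, for all rational edges, from convergence to the nearest neighbor model \cite{FLW18}. It is a hypothesis of the general theorems in \cite{LWZ19,Dr19a,DW20} and of the recent work \cite{AW26} on incommensurate edges. Theorem \ref{th.global} shows that the weak potential result holds at every strength, for media satisfying \eqref{eq.sym}.

The works just cited treat small and slowly varying domain walls. Sharp interfaces between small perturbations of a honeycomb medium are treated by Li, Lin, Qiu and Zhang \cite{LLQZ24,LLQZ25}. When time reversal symmetry is broken, Chern numbers give edge states beyond the perturbative regime \cite{Dr19b}. For the real coefficients considered here, the Chern numbers vanish. To our knowledge, Theorem \ref{th.edge} is the first result for continuum honeycomb media that gives valley edge states across the gap under an explicit bound on the perturbation.

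Dirac points at high contrast are constructed in \cite{CW21}, conditionally on a nonzero Dirac velocity, and in \cite{HLL26} for small inclusions in the other polarization. Our argument gives the positivity of the velocity along the way, so we do not assume it.

Several ingredients have precedents. Helffer and Hoffmann-Ostenhof \cite{HH03} used reflections to study the monotonicity of the first band, and Berkolaiko and Comech \cite{BC18} described their role at Dirac points. Our change of unknowns is a transplantation in the sense of \cite{Be92}. In general, band extrema need not occur at points of symmetry \cite{HKSW07}. The comparison of Dirichlet and Neumann problems through the index of the Dirichlet-to-Neumann map is due to Friedlander \cite{Fr91}. Spectral flow is a standard way to count edge states \cite{Dr19b,Go22}, and reflection parities are known to control interface modes in one dimension \cite{TZ23}.

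We leave three questions open.\\
(1) What remains true without reflection symmetry? Chiral inclusions are allowed in \cite{CW21} and are not covered here.\\
(2) Which inclusion shapes satisfy $\lambda_2(\bM)>\lambda_D$ at high contrast? Our results on zigzag edges do not need this inequality.\\
(3) Is there a comparable description of Dirac points in higher bands?

\subsection{Outline of the paper}

Section \ref{sec.prelim} introduces the auxiliary eigenvalue problems. Section \ref{sec.gamma} compares the spectra at $\boldsymbol 0$ and $\bK$, and Section \ref{sec.interp} interpolates between quasi-momenta. The no-fold condition is proved in Section \ref{sec.global}, and edge states are constructed in Section \ref{sec.edge}. Section \ref{sec.contrast} is devoted to high contrast crystals. Appendix \ref{app.sf} collects the facts we use about spectral flow.

\subsection{Notations, definitions and conventions}\label{sec.not}

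\noindent$\bullet$ $\bx=(x,y)$, $\bk=(k_x,k_y)$ and $h=\sqrt3/2$. The lattice $\Lambda$ is generated by $\bv_1=(h,\frac12)$ and $\bv_2=(h,-\frac12)$. We write $\bk\equiv\bk'$ if $\bk-\bk'$ is in the dual lattice $\Lambda^*$.

\noindent$\bullet$ $\bK=(0,4\pi/3)$, $\bK'=-\bK$ and $\bM=(0,2\pi)$. The last point is equivalent to the midpoint $(2\pi/\sqrt3,0)$ of a side of the Brillouin zone.

\noindent$\bullet$ $H^1_{\bk}$ is the space of $u\in H^1_{\rm loc}(\R^2)$ with $u(\bx+\bv)=\rme^{\rmi\bk\cdot\bv}u(\bx)$ for $\bv\in\Lambda$. The functions $\lambda_j$ are continuous, $\Lambda^*$-periodic, even and $R$-invariant.

\noindent$\bullet$ For an open set $O$ we put
\[
a(u;O)=\int_O\sigma|\nabla u|^2+V|u|^2,\qquad b(u;O)=a(u;O)-\lambda_D\int_O|u|^2 .
\]
The set is omitted when it is the cell on which the function space at hand is defined.

\noindent$\bullet$ The index, $\ind$, of a Hermitian form is the largest dimension of a subspace on which it is negative definite. A bounded form on a Hilbert space is \emph{invertible} if the operator representing it is. The index is constant along a norm continuous path of invertible forms.

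\noindent$\bullet$ Weak solutions of $(\bbA-\lambda)u=0$ are continuous. By Harnack's inequality, a nonnegative solution in a connected open set is either positive or identically zero \cite[Chapter 8]{GT}.

\section{Analytical preliminaries}\label{sec.prelim}

\subsection{Mirror lines, tiles and a rectangle}

By \eqref{eq.sym} and periodicity, the coefficients are symmetric about each line $y\in\frac12\Z$, and about the images of these lines under $R$ and $R^2$. The three families of lines cut the plane into equilateral triangles of side $1/\sqrt3$, which we call \emph{tiles}. The reflection in a side of a tile is the product of a lattice translation and the reflection in a parallel line through the origin. The six tiles around a vertex form a regular hexagon, whose $\Lambda$-translates tile the plane.

The coefficients are also symmetric about the lines $x\in h\Z$, and invariant under
\[
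G(x,y)=(h-x,\,y+\tfrac12),\qquad J(x,y)=(h-x,\,\tfrac12-y).
\]
The glide reflection $G$ preserves the strip $S=(0,h)\times\R$. The half-turn $J$ preserves the rectangle $P=(0,h)\times(0,\frac12)$.

For $t\in\R$ define
\[
X_t=\big\{u\in H^1(P):\ u(h-x,\tfrac12)=\rme^{\rmi t/2}u(x,0)\big\},\qquad
X^0_t=\big\{u\in X_t:\ u=0\text{ for }x=0,h\big\}.
\]
An element of $X_t$ extends to $S$ by the rule $u\circ G=\rme^{\rmi t/2}u$. Let $N_1(t)\le N_2(t)\le\cdots$ and $D_1(t)\le D_2(t)\le\cdots$ be the eigenvalues of the form $a$ on $X_t$ and on $X^0_t$. They are $4\pi$-periodic in $t$, and even by complex conjugation. Clearly $N_j\le D_j$.

\begin{lemma}\label{lem.line}
The Bloch eigenvalues at $\bk=(0,t)$ are the numbers $N_j(t)$, with eigenfunctions even in $x$, together with the numbers $D_j(2\pi-t)$, with eigenfunctions odd in $x$.
\end{lemma}

\begin{proof}
The reflection $x\mapsto-x$ acts on $H^1_{\bk}$ and preserves $a$. Since $G(x,y)=(-x,y)+\bv_1$, an even function satisfies $u\circ G=\rme^{\rmi t/2}u$. An odd function satisfies $u\circ G=-\rme^{\rmi t/2}u$ and vanishes on $\partial S$. Restriction to $P$ therefore maps the two subspaces into $X_t$ and $X^0_{t+2\pi}$. These maps are bijective: their inverses are extension to $S$ followed by even or odd reflection in the lines $x\in h\Z$. Finally, $D_j(t+2\pi)=D_j(2\pi-t)$.
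\end{proof}

The reflection $x\mapsto-x$ exchanges $L^2_{\bK,\tau}$ and $L^2_{\bK,\overline\tau}$. Under $\condD$, the even and odd parts of the eigenspace of $\lambda_D$ thus have the same dimension. By Lemma \ref{lem.line},
\begin{equation}\label{eq.K}
N_1(4\pi/3)=D_1(2\pi/3)=\lambda_D,\quad\text{with equal multiplicities.}
\end{equation}

\subsection{Eigenvalue bracketing}

Let $Z_\theta$ be the space of functions on $S$ which satisfy $u(x,y+1)=\rme^{\rmi\theta}u(x,y)$ and are $H^1$ on bounded subsets. Let $Z^0_\theta$ be the subspace of those that vanish on $\partial S$. Integrals are taken over $(0,h)\times(0,1)$, which is a period cell of $\Lambda$.

\begin{lemma}\label{lem.bracket}
If $k_y=\theta$, then restriction to $S$ gives $Z^0_\theta\subset H^1_{\bk}\subset Z_\theta$. Moreover,
\[
Z_\theta=X_\theta\oplus X_{\theta+2\pi},\qquad Z^0_\theta=X^0_\theta\oplus X^0_{\theta+2\pi},
\]
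and these sums are orthogonal both in $L^2$ and for $a$.
\end{lemma}

\begin{proof}
The space $H^1_{\bk}$ is the subspace of $Z_\theta$ defined by $u(h,y+\frac12)=\rme^{\rmi\bk\cdot\bv_1}u(0,y)$. This gives the inclusions. The map $u\mapsto u\circ G$ is unitary, preserves $a$, and has square $\rme^{\rmi\theta}$. The summands are its eigenspaces.
\end{proof}

\subsection{Perturbation of a double eigenvalue at $\bK$}

Let $\sigma_1,V_1\in L^\infty$ be real, $\Lambda$-periodic and odd in $x$, and put
\begin{equation}\label{eq.w}
w(u,v)=\int\sigma_1\nabla u\cdot\overline{\nabla v}+V_1u\overline v .
\end{equation}

\begin{lemma}\label{lem.cone}
Assume $\condD$ and that $\lambda_D$ is a double eigenvalue at $\bK$. Let $\Phi_1\in L^2_{\bK,\tau}$ be a normalized eigenfunction, $\Phi_2(x,y)=\Phi_1(-x,y)$ and $\vartheta=w(\Phi_1,\Phi_1)$. There is a linear form $m$, with $|m(\bkg)|=v_D|\bkg|$ for some $v_D\ge0$, such that the first two Bloch eigenvalues of $a+\delta w$ at $\bK+\bkg$ are
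\[
\lambda_D\pm\Big(\vartheta^2\delta^2+|m(\bkg)+\delta w(\Phi_1,\Phi_2)|^2\Big)^{1/2}+O(|\bkg|^2+\delta^2).
\]
\end{lemma}

\begin{proof}
Replacing $\nabla$ by $\nabla+\rmi\bkg$ gives a family of forms on $H^1_{\bK}$ which is analytic in $(\bkg,\delta)$. Up to the stated error, the two eigenvalues are those of its first order Taylor polynomial, restricted to the span of $\Phi_1,\Phi_2$ \cite[Chapter VII]{Kato}. Let $M(\bkg)$ be the matrix of the term linear in $\bkg$. Since $\Phi_1$ and $\Phi_2$ are eigenvectors of the rotation, the linear forms $M_{11},M_{22}$ and the quadratic form $|M_{12}|^2$ are $R$-invariant. The first two therefore vanish, and the third is a multiple of $|\bkg|^2$. Oddness gives $w(\Phi_2,\Phi_2)=-\vartheta$.
\end{proof}

\section{Comparison of the spectra at $\boldsymbol 0$ and $\bK$}\label{sec.gamma}

Condition $\condD$ is not needed in this section.

\begin{lemma}\label{lem.tile}
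Let $T$ be a tile. If $u\in H^1(T)\setminus\{0\}$ vanishes on one side of $T$, then $b(u;T)>0$.
\end{lemma}

\begin{proof}
Let $H$ be the hexagon centered at the vertex opposite to that side. Even reflection extends $u$ to an element of $H^1_0(H)$ with the same Rayleigh quotient. So it suffices to show that the first Dirichlet eigenvalue $\mu_H$ of $\bbA$ in $H$ exceeds $\lambda_D$.

Let $\psi>0$ be the corresponding eigenfunction, extended by zero. The function $U=\sum_{\bv\in\Lambda}\rme^{\rmi\bK\cdot\bv}\psi(\cdot-\bv)$ belongs to $H^1_{\bK}$ and has Rayleigh quotient $\mu_H$. Hence $\mu_H\ge\lambda_D$. In case of equality, $U$ is an eigenfunction, and $-\operatorname{Im}U$ is a real solution in $\R^2$. This solution is zero in $H$ and positive in the adjacent hexagon $H+(0,1)$. That contradicts Harnack's inequality near the common side.
\end{proof}

\begin{corollary}\label{cor.rect}
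If $u\in H^1(P)\setminus\{0\}$ vanishes on both horizontal sides of $P$, then $b(u;P)>0$.
\end{corollary}

\begin{proof}
Extend $u$ to $\R\times(0,\frac12)$ by even reflection in the lines $x\in h\Z$. The extension has period $2h$. One period consists of six tiles, each with a side on $y=0$ or on $y=\frac12$. The sum of $b(u;T)$ over these tiles is $2b(u;P)$, and Lemma \ref{lem.tile} applies to each.
\end{proof}

\begin{proposition}\label{prop.gamma}
One has $\lambda_2(\boldsymbol 0)>\lambda_1(\bK)$. In particular,
\begin{equation}\label{eq.gamma}
N_2(0)>\lambda_D\quad\text{and}\quad D_1(2\pi)>\lambda_D .
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be a real $\Lambda$-periodic eigenfunction with eigenvalue $\lambda\le\lambda_D$. We show that $u$ does not change sign. This suffices, because a second eigenfunction can be chosen real and orthogonal to the positive ground state.

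\textbf{Step 1}: \emph{$u$ is symmetric.} The function $v(x,y)=u(x,y)-u(x,-y)$ is a periodic solution which vanishes on the lines $y=0$ and $y=\frac12$. Test its equation with $v$, over one period of the region between these lines. The sum of $b(v;T)$ over the six tiles of this period equals $(\lambda-\lambda_D)\|v\|^2\le0$. Lemma \ref{lem.tile} gives $v=0$ between the lines, hence everywhere. The same argument applies to $u\circ R$ and $u\circ R^2$. Thus $u$ is even across every side of every tile, and it solves the Neumann problem in a tile $T$.

\textbf{Step 2}: \emph{Nodal domains.} Suppose that $u$ changes sign. Then $\{\bx\in\overline T:u(\bx)\ne0\}$ has two distinct components $O_1,O_2$, which are relatively open in $\overline T$. The function $u\mathbf 1_{O_i}$ belongs to $H^1(T)$. Using it as a test function gives $b(u\mathbf 1_{O_i};T)\le0$. By Lemma \ref{lem.tile}, each $O_i$ meets all three sides of $T$. Being relatively open, it meets them away from the vertices.

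So each of the three disjoint connected sets $O_1\cap T$, $O_2\cap T$ and $\R^2\setminus\overline T$ can be joined to each of the three open sides without crossings. This would make the complete bipartite graph $K_{3,3}$ planar, a contradiction.

Finally, by Lemma \ref{lem.line}, the two numbers in \eqref{eq.gamma} are eigenvalues at $\bk=\boldsymbol 0$. Neither corresponds to the ground state, which is simple and even.
\end{proof}

\section{Interpolation in the quasi-momentum}\label{sec.interp}

The spaces $X_t$ can all be parametrized by the single space
\[
Y=\big\{(f_+,f_-)\in H^1(P)^2:\ f_\pm\circ J=\pm f_\pm,\quad f_+=f_-\text{ on }y=0\big\}.
\]
Let $Y^0$ be the subspace of pairs that vanish on the vertical sides of $P$. For $(f_+,f_-)\in Y$ and $0\le t\le2\pi$, put
\[
u_t=\cos(t/4)\,f_+-\rmi\sin(t/4)\,f_-,\qquad s=\sin^2(t/4).
\]

\begin{lemma}\label{lem.affine}
The map $(f_+,f_-)\mapsto u_t$ sends $Y$ into $X_t$ and $Y^0$ into $X^0_t$. Both maps are bijective if $0<t<2\pi$. Moreover,
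\begin{equation}\label{eq.affine}
b(u_t)=(1-s)\,b(f_+)+s\,b(f_-).
\end{equation}
\end{lemma}

\begin{proof}
Let $f(x)$ be the common trace of $f_\pm$ on $y=0$. Then $f_\pm(h-x,\frac12)=\pm f(x)$. Hence $u_t(x,0)=\rme^{-\rmi t/4}f(x)$ and $u_t(h-x,\frac12)=\rme^{\rmi t/4}f(x)$, so $u_t\in X_t$. For $0<t<2\pi$ the inverse is
\[
f_+=\frac{u+u\circ J}{2\cos(t/4)},\qquad f_-=\frac{\rmi\,(u-u\circ J)}{2\sin(t/4)} .
\]
Indeed, for $u\in X_t$ both functions equal $\rme^{\rmi t/4}u$ on $y=0$. Since $J$ preserves $b$, the functions $f_+$ and $f_-$ are $b$-orthogonal. This gives \eqref{eq.affine}.
\end{proof}

The values $t=0,\,2\pi/3,\,4\pi/3,\,2\pi$ correspond to $s=0,\,\frac14,\,\frac34,\,1$. In particular, $f_+\in X_0$ and $f_-\in X_{2\pi}$. Formula \eqref{eq.affine} gives
\begin{align}
b(u_t)&=\big(1-\tfrac43s\big)\,b(f_+)+\tfrac43s\,b(u_{4\pi/3}),\label{eq.i1}\\
b(u_t)&=\tfrac43(1-s)\,b(u_{2\pi/3})+\tfrac13(4s-1)\,b(f_-),\label{eq.i2}\\
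b(u_t)&=4(1-s)\,b(u_{4\pi/3})+(4s-3)\,b(f_-).\label{eq.i3}
\end{align}
If one member of a nonzero pair is zero, the other vanishes on both horizontal sides. By Corollary \ref{cor.rect},
\begin{equation}\label{eq.degen}
b(u_t)>0\quad\text{for }0<t<2\pi,\text{ if exactly one of }f_+,f_-\text{ is zero.}
\end{equation}

\begin{proposition}\label{prop.interp}
Assume $\condD$. Then:
\begin{enumerate}
\item[(i)] $N_2(t)>\lambda_D$ for $0\le t<4\pi/3$.
\item[(ii)] $D_1(t)>\lambda_D$ for $2\pi/3<t\le2\pi$.
\item[(iii)] The eigenvalue $D_1(2\pi/3)$ is simple. There is $c>0$ such that $D_1(t)\le\lambda_D-c\,(2\pi/3-t)$ for $0\le t\le2\pi/3$.
\item[(iv)] If $N_1(2\pi)>\lambda_D$, then $N_1(t)>\lambda_D$ for $4\pi/3<t\le2\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq.K}, $b(u_{4\pi/3})\ge0$ on $Y$ and $b(u_{2\pi/3})\ge0$ on $Y^0$. The case $t=0$ of (i) and the case $t=2\pi$ of (ii) are \eqref{eq.gamma}.

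(i) Let $0<s<\frac34$. Consider the nonzero pairs for which $f_+$ is orthogonal to the ground state in $X_0$. If $f_+\ne0$, then $b(f_+)>0$ by \eqref{eq.gamma}, and $b(u_t)>0$ by \eqref{eq.i1}. If $f_+=0$, the same follows from \eqref{eq.degen}. So $b$ is positive on a subspace of $X_t$ of codimension at most one.

(ii) Let $\frac14<s<1$, and take a nonzero pair in $Y^0$. If $f_-\ne0$, then $b(f_-)>0$ by \eqref{eq.gamma}, and $b(u_t)>0$ by \eqref{eq.i2}. If $f_-=0$, use \eqref{eq.degen}.

(iii) Take a pair in $Y^0$ for which $u_{2\pi/3}$ is an eigenfunction with eigenvalue $\lambda_D$. Then $b(u_{2\pi/3})=0$, so $f_-\ne0$ by \eqref{eq.degen}, and $b(f_-)>0$ by \eqref{eq.gamma}. Formula \eqref{eq.i2} becomes
\[
b(u_t)=-\tfrac13\big(2\cos(t/2)-1\big)\,b(f_-).
\]
The functions $u_t$ are bounded in $L^2$, so using them as test functions gives the bound on $D_1(t)$. At $t=0$ we get $b(f_+)<0$. Thus $u_{2\pi/3}\mapsto f_+$ embeds the eigenspace in a subspace of $X_0$ on which $b$ is negative definite. By \eqref{eq.gamma}, such a subspace has dimension at most one.

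(iv) Let $\frac34<s<1$. By hypothesis, $b(f_-)>0$ if $f_-\ne0$. Apply \eqref{eq.i3} in that case, and \eqref{eq.degen} otherwise.
\end{proof}

\section{Global behavior of the first two dispersion surfaces}\label{sec.global}

\begin{theorem}[No-fold condition and semimetal criterion]\label{th.global}
Assume $\condD$. Then $\lambda_D$ is a double eigenvalue at $\bK$, and there is $v_D>0$ such that
\begin{equation}\label{eq.cone}
\lambda_{1}(\bK+\bkg)=\lambda_D-v_D|\bkg|+O(|\bkg|^2),\qquad \lambda_{2}(\bK+\bkg)=\lambda_D+v_D|\bkg|+O(|\bkg|^2).
\end{equation}
The same holds at $\bK'$. Moreover:
\begin{enumerate}
\item $\lambda_1(\bk)<\lambda_D$ for all $\bk\not\equiv\bK,\bK'$.
\item (Zigzag no-fold condition) $\lambda_2(\bk)>\lambda_D$ if $k_y\in\pm2\pi/3+2\pi\Z$ and $\bk\not\equiv\bK,\bK'$. The same holds on the images of these lines under $R$ and $R^2$.
\item (Semimetal criterion) $\lambda_2(\bk)>\lambda_D$ for all $\bk\not\equiv\bK,\bK'$ if and only if $\lambda_2(\bM)>\lambda_D$.
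\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1}: \emph{The cone.} The multiplicity is two by \eqref{eq.K} and Proposition \ref{prop.interp}(iii). Lemma \ref{lem.cone} with $\delta=0$ gives \eqref{eq.cone} with $v_D\ge0$. For small $t>0$, Lemma \ref{lem.line} and Proposition \ref{prop.interp}(iii) give
\[
\lambda_1(0,4\pi/3+t)\le D_1(2\pi/3-t)\le\lambda_D-ct .
\]
Hence $v_D>0$.

\textbf{Step 2}: \emph{Choice of a direction.} The second coordinates of $\bk$, $R\bk$ and $R^2\bk$ are the scalar products of $\bk$ with $(0,1)$, $-\bv_1$ and $\bv_2$. Their sum is zero. Suppose that each has a representative modulo $2\pi$ in $[2\pi/3,4\pi/3]$. The sum of the representatives is then a multiple of $2\pi$ in $[2\pi,4\pi]$. So they all equal the same endpoint, and $\bk\equiv\bK$ or $\bk\equiv\bK'$. By the symmetries of the $\lambda_j$, it therefore suffices to prove 1 and 3 when $k_y=\theta\in[0,2\pi/3)$.

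\textbf{Step 3}: \emph{Proof of 1 and 3.} For such $\bk$, Lemma \ref{lem.bracket} gives $X^0_\theta\subset H^1_{\bk}$. Hence $\lambda_1(\bk)\le D_1(\theta)<\lambda_D$ by Proposition \ref{prop.interp}(iii). This proves 1.

Assume now that $\lambda_2(\bM)>\lambda_D$. By Lemma \ref{lem.line}, both $D_1(0)$ and $N_1(2\pi)$ occur in the list of eigenvalues at $\bM$. Since $D_1(0)<\lambda_D$, we must have $N_1(2\pi)>\lambda_D$. By Lemma \ref{lem.bracket}, the eigenvalues of $a$ on $Z_\theta$ are the $N_j(\theta)$ and the $N_j(2\pi-\theta)$. By Proposition \ref{prop.interp}(i) and (iv), all of them except $N_1(\theta)$ exceed $\lambda_D$. Since $H^1_{\bk}\subset Z_\theta$, the min-max principle gives $\lambda_2(\bk)>\lambda_D$. The converse implication in 3 is trivial.

\textbf{Step 4}: \emph{Proof of 2.} By symmetry we may take $k_y=4\pi/3$. Suppose that $\bk\not\equiv\bK$, that is, $\rme^{\rmi k_xh}\ne1$, and that $\lambda_2(\bk)\le\lambda_D$. Then $b\le0$ on a two-dimensional subspace of
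\[
H^1_{\bk}\subset X_{4\pi/3}\oplus X_{-2\pi/3}.
\]
In this subspace choose $u=u'+u''\ne0$ such that $u''$ is orthogonal to a ground state in $X_{-2\pi/3}$. We have $b(u')\ge0$ by \eqref{eq.K}. By Proposition \ref{prop.interp}(i), $b(u'')>0$ unless $u''=0$. Hence $u=u'\in X_{4\pi/3}$, and $u$ satisfies both
\[
u(h,y+\tfrac12)=\rme^{2\pi\rmi/3}u(0,y)\quad\text{and}\quad u(h,y+\tfrac12)=\rme^{\rmi k_xh}\,\rme^{2\pi\rmi/3}u(0,y).
\]
So $u$ vanishes on $\partial S$. We have found a nonzero $u\in X^0_{4\pi/3}$ with $b(u)\le0$, which contradicts Proposition \ref{prop.interp}(ii).
\end{proof}

\begin{remark}\label{rem.D}
Conversely, suppose that $\lambda_D$ is a double eigenvalue and that \eqref{eq.cone} holds with $v_D>0$. If $\condD$ failed, the whole eigenspace would lie in $L^2_{\bK,1}$, since its components in the other two spaces have equal dimensions. The matrix $M(\bkg)$ in the proof of Lemma \ref{lem.cone} would then be $R$-invariant, hence zero. So $\condD$ is equivalent to the presence of a Dirac point between the first two bands.
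\end{remark}

\begin{remark}
Both outcomes of the test at $\bM$ occur under $\condD$. For the Laplacian, $\lambda_2(\bM)=4\pi^2/3<16\pi^2/9=\lambda_D$, so the test fails for weak potentials. It is passed in the strong binding regime \cite{FLW18}.
\end{remark}

\section{Edge states along zigzag walls}\label{sec.edge}

\subsection{Walls and the existence of edge states}

\begin{definition}\label{def.wall}
A \emph{zigzag wall} is an operator $\widetilde\bbA=-\nabla\cdot\widetilde\sigma\nabla+\widetilde V$, with real coefficients of period $1$ in $y$, which has the following property. There are $\Lambda$-periodic functions $\sigma_+,V_+$ such that, for both signs,
\[
(\widetilde\sigma,\widetilde V)(\pm x,y)-(\sigma_+,V_+)(x,y)\longrightarrow0\quad\text{uniformly as }x\to+\infty .
\]
The wall has \emph{size} $(\eps,\eta)$, where $0\le\eps<1$, if $|\widetilde\sigma-\sigma|\le\eps\sigma$ and $|\widetilde V-V|\le\eta$ everywhere.
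\end{definition}

We write $\bbA_+$ for the bulk operator with coefficients $\sigma_+,V_+$. By periodicity, these satisfy the same bounds. No symmetry is required of $\bbA_+$ or of the transition region.

For an operator of period $1$ in $y$, the argument $\theta$ denotes its restriction to functions with $u(x,y+1)=\rme^{\rmi\theta}u(x,y)$ that are square integrable on $\R\times(0,1)$. The spectrum of $\bbA(\theta)$ is the set of all $\lambda_j(\bk)$ with $k_y=\theta$, and similarly for $\bbA_+(\theta)$. An \emph{edge state} is an eigenfunction of $\widetilde\bbA(\theta)$ whose eigenvalue lies outside $\spec\bbA_+(\theta)$.

Assume $\condD$. The line $k_y=2\pi/3$ contains a point equivalent to $\bK'$. We call a pair $0\le\theta_0<2\pi/3<\theta_1\le\pi$ \emph{admissible} if
\[
\lambda_2(\bk)>\lambda_D\quad\text{whenever }\theta_0\le k_y\le\theta_1\text{ and }\bk\not\equiv\bK' .
\]
By \eqref{eq.cone}, part 2 of Theorem \ref{th.global} and compactness, \emph{admissible pairs always exist}. If $\lambda_2(\bM)>\lambda_D$, one may take $(\theta_0,\theta_1)=(0,\pi)$. Given an admissible pair, put
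\[
\lambda_-=\max_{k_y\in\{\theta_0,\theta_1\}}\lambda_1(\bk),\qquad
\lambda_+=\min_{k_y\in\{\theta_0,\theta_1\}}\lambda_2(\bk).
\]
Then $\lambda_-<\lambda_D<\lambda_+$.

\begin{theorem}[Valley edge states]\label{th.edge}
Assume $\condD$, and let $(\theta_0,\theta_1)$ be admissible. Let $\widetilde\bbA$ be a zigzag wall of size $(\eps,\eta)$. Suppose that
\begin{equation}\label{eq.window}
(1+\eps)\lambda_-+\eta<\lambda<(1-\eps)\lambda_+-\eta,
\end{equation}
and that $\lambda\notin\spec\bbA_+(\theta)$ for all $\theta\in[\theta_0,\theta_1]$. Then the spectral flow of $\widetilde\bbA(\theta)$ through $\lambda$, as $\theta$ runs from $\theta_0$ to $\theta_1$, is odd. In particular, there is an edge state with energy $\lambda$ for some $\theta\in(\theta_0,\theta_1)$.
\end{theorem}

For small perturbations, the bulk gap required in the theorem is provided by Theorem \ref{th.global}.

\begin{corollary}\label{cor.edge}
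Assume $\condD$. Let $\sigma_1,V_1$ be as in \eqref{eq.w}, with $\vartheta\ne0$, and let $0<c<1$. There is $\delta_0>0$ with the following property. Let $0<\delta<\delta_0$, and let $\zeta:\R\to[-1,1]$ be measurable, with $\zeta(x)\to\pm1$ as $x\to\pm\infty$. Then the wall
\[
\widetilde\sigma=\sigma+\delta\zeta(x)\sigma_1,\qquad\widetilde V=V+\delta\zeta(x)V_1
\]
has an edge state at every energy $\lambda$ with $|\lambda-\lambda_D|\le c|\vartheta|\delta$.
\end{corollary}

\begin{proof}
Fix an admissible pair. The wall has size $O(\delta)$, so \eqref{eq.window} holds for small $\delta$. It remains to show that $\lambda$ is not a Bloch eigenvalue of $\bbA_+$ when $\theta_0\le k_y\le\theta_1$.

Near $\bK'$ we use Lemma \ref{lem.cone} and evenness in $\bk$. The square root there is at least $\max(|\vartheta|\delta,\,v_D|\bkg|-C\delta)$. The error term is therefore less than $1-c$ times the square root, when $|\bkg|$ and $\delta$ are small. The higher bands stay away from $\lambda_D$. Outside a fixed neighborhood of $\bK'$ and its translates, all bands of $\bbA$ are at a positive distance from $\lambda_D$, by admissibility and part 1 of Theorem \ref{th.global}. This persists for small $\delta$.
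\end{proof}

\begin{remark}\label{rem.sharp}
The window \eqref{eq.window} cannot be enlarged in the nearest neighbor model. With unit hopping and $(\theta_0,\theta_1)=(0,\pi)$, one has $\lambda_\pm=\pm1$. Give the two sublattices the energies $\pm\eta$, and form a sharp mirror symmetric wall across which two sites of energy $-\eta$ face each other. Its edge bands are $\pm1-\sqrt{\eta^2+4\cos^2(\theta/2)}$; see \cite{SSZ08}. The upper one reaches exactly $\lambda_+-\eta$. If $\frac12<\eta<1$, the energies in $(1-\eta,\eta)$ lie in the bulk gap and carry no edge state.
\end{remark}

The rest of this section proves Theorem \ref{th.edge}. We fix $\lambda$ satisfying \eqref{eq.window}, and write $a_\lambda=a-\lambda\|\cdot\|^2$.

\subsection{Absence of edge states at $\theta_0$ and $\theta_1$}

\begin{lemma}\label{lem.ends}
For every zigzag wall of size $(\eps,\eta)$, $\lambda$ is in the resolvent set of $\widetilde\bbA(\theta_0)$ and of $\widetilde\bbA(\theta_1)$.
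\end{lemma}

\begin{proof}
Let $\widetilde a$ be the form of the wall. Since $V\ge0$, we have $|\widetilde a(u)-a(u)|\le\eps\,a(u)+\eta\|u\|^2$. Write $u=u_-+u_+$ according to the spectral subspaces of $\bbA(\theta_i)$ for $(-\infty,\lambda_-]$ and $[\lambda_+,\infty)$. By \eqref{eq.window}, $\pm\widetilde a_\lambda(u_\pm)\ge c\|u_\pm\|^2_{H^1}$ for some $c>0$. Therefore
\[
\operatorname{Re}\widetilde a_\lambda(u,\,u_+-u_-)=\widetilde a_\lambda(u_+)-\widetilde a_\lambda(u_-)\ge\tfrac c2\|u\|_{H^1}^2 .
\]
The Lax--Milgram theorem applies, as in the $T$-coercivity argument of \cite{CW21}.
\end{proof}

\subsection{The index of the Dirichlet-to-Neumann form}

Consider any medium of period $1$ in $y$ on the half-plane $x>0$, and fix $\theta$. Suppose that $\lambda$ is in the resolvent set of its Dirichlet problem. For a $\theta$-quasi-periodic $\phi\in H^{1/2}$, let $u_\phi$ be the $H^1$ solution at energy $\lambda$ with trace $\phi$ on $x=0$. The \emph{Dirichlet-to-Neumann form} $\mathsf d_\theta(\phi)$ is the value of the form of the medium, minus $\lambda\|\cdot\|^2$, at $u_\phi$. It is the Schur complement of the Dirichlet problem in the Neumann problem. Hence it is invertible exactly when $\lambda$ is in the resolvent set of the Neumann problem.

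For the medium $\bbA$ and $\theta=\theta_0$ or $\theta_1$, the Dirichlet and Neumann problems are the odd and even parts of $\bbA(\theta)$. So $\mathsf d_\theta$ is defined and invertible.

\begin{proposition}\label{prop.index}
For the medium $\bbA$, one has $\ind\mathsf d_{\theta_0}=0$ and $\ind\mathsf d_{\theta_1}=1$.
\end{proposition}

\begin{proof}
Let $\theta\in\{\theta_0,\theta_1\}$.

\textbf{Step 1}: \emph{The Dirichlet problem in $S$.} The eigenvalues of $a$ on $Z^0_\theta$ are the $D_j(\theta)$ and the $D_j(2\pi-\theta)$. By Lemma \ref{lem.line} they belong to $\spec\bbA(\theta)$, so none lies in $(\lambda_-,\lambda_+)$. Let $n(\theta)$ be the number of those below $\lambda$, or equivalently below $\lambda_D$. Proposition \ref{prop.interp} gives
\[
D_1(\theta_0)<\lambda_D<N_2(\theta_0)\le D_2(\theta_0),
\]
and shows that $D_1(2\pi-\theta_0)$, $D_1(\theta_1)$ and $D_1(2\pi-\theta_1)$ all exceed $\lambda_D$. Thus $n(\theta_0)=1$ and $n(\theta_1)=0$. It remains to show that $\ind\mathsf d_\theta=1-n(\theta)$.

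\textbf{Step 2}: \emph{Reduction to traces.} To a function $u$ associate the traces
\[
\phi_j(y)=\rme^{-\rmi j\theta/2}\,u(jh,\,y+j/2),\qquad j\in\Z .
\]
By Step 1, a solution in $S$ at energy $\lambda$ is determined by $(\phi_0,\phi_1)$, which can be prescribed in $H^{1/2}$. The symmetry $u\mapsto\rme^{-\rmi\theta/2}u\circ G$ exchanges $\phi_0$ and $\phi_1$. Hence the value of $a_\lambda$ at this solution is
\[
\mathsf p(\phi_0)+\mathsf p(\phi_1)-2\operatorname{Re}\mathsf c(\phi_0,\phi_1),
\]
where $\mathsf p$ and $\mathsf c$ are bounded Hermitian forms on $H^{1/2}$. By translation, the same formula holds for $(\phi_j,\phi_{j+1})$ in the strip $S+j\bv_1$. Solutions in a strip are $a_\lambda$-orthogonal to functions that vanish on its boundary.

An element of $H^1_{\bk}$ with $k_y=\theta$ has $\phi_1=\rme^{\rmi k_xh}\phi_0$. So $a_\lambda$ on $H^1_{\bk}$ is the direct sum of its restriction to $Z^0_\theta$ and of $2(\mathsf p-\cos(k_xh)\,\mathsf c)$. For every $k_x$, it is invertible and has index $1$. We conclude that
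\begin{equation}\label{eq.pencil}
\mathsf p-\rho\,\mathsf c\ \text{ is invertible, with index }1-n(\theta),\text{ for all }\rho\in[-1,1].
\end{equation}

\textbf{Step 3}: \emph{Decoupling the strips.} For $0\le\rho\le1$, consider on $\ell^2(\Z;H^{1/2})$ the form
\[
\sum_{j\in\Z}\Big(2\,\mathsf p(\phi_j)-2\rho\operatorname{Re}\mathsf c(\phi_j,\phi_{j+1})\Big).
\]
Its Fourier symbol is $2(\mathsf p-\rho\cos\xi\ \mathsf c)$, so it is invertible by \eqref{eq.pencil}. It is invariant under $j\mapsto-j$. Its even part is twice the form
\[
\mathsf j_\rho=\mathsf p(\phi_0)+2\sum_{j\ge1}\mathsf p(\phi_j)-2\rho\sum_{j\ge0}\operatorname{Re}\mathsf c(\phi_j,\phi_{j+1}),
\]
and its odd part is twice the restriction of $\mathsf j_\rho$ to $\phi_0=0$. Both are therefore invertible. Eliminating $(\phi_j)_{j\ge1}$ from $\mathsf j_\rho$ gives an invertible form in $\phi_0$, which depends continuously on $\rho$. It equals $\mathsf d_\theta$ for $\rho=1$ and $\mathsf p$ for $\rho=0$. Hence $\ind\mathsf d_\theta=\ind\mathsf p=1-n(\theta)$.
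\end{proof}

\subsection{Proof of Theorem \ref{th.edge}}

\textbf{Step 1}: \emph{Reduction to a sharp symmetric wall.} Let $\bbA_\sharp$ be the wall with coefficients $(\sigma_+,V_+)(|x|,y)$. Interpolate linearly between the coefficients of $\widetilde\bbA$ and those of $\bbA_\sharp$. All the resulting walls have size $(\eps,\eta)$ and the same bulk operator. By Lemma \ref{lem.ess}, $\lambda$ stays outside their essential spectra. By Lemma \ref{lem.ends}, it stays in their resolvent sets at $\theta_0$ and $\theta_1$. So $\widetilde\bbA$ and $\bbA_\sharp$ have the same spectral flow.

The even and odd parts of $\bbA_\sharp(\theta)$ are the Neumann and Dirichlet problems for $\bbA_+$ in $x>0$. If $\SF_N$ and $\SF_D$ are their spectral flows, the flow to be computed is $\SF_N+\SF_D$.

\textbf{Step 2}: \emph{The indices for $\bbA_+$.} Interpolate linearly between the coefficients of $\bbA$ and those of $\bbA_+$, and apply Lemma \ref{lem.ends} to the corresponding sharp walls. At $\theta_0$ and $\theta_1$, the Dirichlet and Neumann problems remain invertible. So the Dirichlet-to-Neumann forms vary continuously and remain invertible. By Proposition \ref{prop.index}, the forms $\mathsf d^+_\theta$ of the medium $\bbA_+$ satisfy
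\[
\ind\mathsf d^+_{\theta_0}=0,\qquad\ind\mathsf d^+_{\theta_1}=1 .
\]

\textbf{Step 3}: \emph{From Neumann to Dirichlet.} Add the boundary term $r\int_0^1|u(0,y)|^2\,dy$ to the form of the Neumann problem, where $r\in[0,\infty]$ and $r=\infty$ denotes the Dirichlet problem. By Lemma \ref{lem.robin}, this family is norm resolvent continuous on $[\theta_0,\theta_1]\times[0,\infty]$, and $\lambda$ is outside its essential spectrum.

Fix $\theta=\theta_i$. The form $\mathsf d^+_{\theta_i}$ is invertible on $H^{1/2}$ and has finite index. It therefore defines a semibounded operator with compact resolvent in $L^2(0,1)$. The number $\lambda$ is an eigenvalue for the parameter $r$ exactly when $-r$ is an eigenvalue of this operator, with the same multiplicity. Each such crossing is upward, because the eigenfunction has a nonzero trace. So the spectral flow from $r=0$ to $r=\infty$ is $\ind\mathsf d^+_{\theta_i}$.

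Homotopy invariance on the rectangle gives $\SF_N+\ind\mathsf d^+_{\theta_1}=\ind\mathsf d^+_{\theta_0}+\SF_D$. Hence
\[
\SF_N+\SF_D=2\,\SF_D-1,
\]
which is odd. \qed

\section{High contrast honeycomb structures}\label{sec.contrast}

Let $\bbA_g=-\nabla\cdot\sigma_g\nabla$ be the operator of \cite{CW21}. Each period cell contains two inclusions $\Omega^A,\Omega^B$, centered at the two honeycomb sites, with disjoint closures inside the cell. They are translates of one simply connected Lipschitz domain, invariant under rotation by $\pi/3$. One has $\sigma_g=1$ in the inclusions and $\sigma_g=g$ in the bulk. We assume in addition that $\Omega^A$ is symmetric about the horizontal line through its center, so that \eqref{eq.sym} holds. Let $\mu$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega^A$. We use the following results from Sections 3 to 5 of \cite{CW21}.
\begin{itemize}
\item One has $\lambda_1\le\lambda_2\le\mu$, and both tend to $\mu$ as $g\to\infty$, uniformly on compact sets disjoint from $\Lambda^*$.
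\item There is $\gamma>0$ such that $\lambda_3\ge\mu+\gamma$ for large $g$.
\item Condition $\condD$ holds for large $g$.
\end{itemize}

Let $\chi$ be the periodic function equal to $1$ on $\Omega^A$, to $-1$ on $\Omega^B$, and to $0$ in the bulk. It is odd in $x$ and odd under $\bx\mapsto-\bx$. Let $w$ be the form \eqref{eq.w} with $\sigma_1=\chi$ and $V_1=0$. The next proposition opens the bulk gap uniformly in the contrast.

\begin{proposition}\label{prop.gap}
There are $g_*,\delta_*>0$ with the following property. Let $g\ge g_*$ and $0<\delta\le\delta_*$. If $\pi/3\le k_y\le\pi$ and $\lambda_2(\bk)\ge\lambda_D$, then $\lambda_D$ is not an eigenvalue of $a+\delta w$ on $H^1_{\bk}$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the span of the first two eigenfunctions of $\bbA_g$ at $\bk$. All limits below are as $g\to\infty$, and are uniform in $\bk$.

\textbf{Step 1}: \emph{The form $w$ on $\mathcal E$.} Let $u\in\mathcal E$ be normalized. Since $a(u)\le\mu$, its gradient tends to zero in $L^2$ of the bulk. The bulk is connected and $\bk$ stays away from $\Lambda^*$, so Poincar\'e's inequality shows that $u\to0$ in $H^1$ of the bulk. Hence $u$ is within $o(1)$, in $H^1$, of an element of $H^1_0(\Omega^A\cup\Omega^B)$ whose energy is at most $\mu+o(1)$. Let $p^A,p^B$ be the normalized ground states of the two inclusions. Since $\mu$ is simple for each inclusion,
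\[
u=c_Ap^A+c_Bp^B+o(1)\ \text{ in }H^1,\qquad w(u,u)=\mu\big(|c_A|^2-|c_B|^2\big)+o(1),
\]
where $c_A=(u,p^A)$ and $c_B=(u,p^B)$. The map $u\mapsto(c_A,c_B)$ is asymptotically unitary. So the eigenvalues of $w$ on $\mathcal E$ tend to $\pm\mu$.

The antilinear involution $u\mapsto\overline{u(-\bx)}$ acts on $H^1_{\bk}$, preserves $a$, and changes the sign of $w$. Choose orthonormal eigenfunctions $\varphi_1,\varphi_2$ fixed by it. Then $w(\varphi_j,\varphi_j)=0$, and consequently $|w(\varphi_1,\varphi_2)|\to\mu$.

\textbf{Step 2}: \emph{Schur complement.} We have $|w(u,v)|^2\le a(u)a(v)$. On $\mathcal E^\perp$ we have $b\ge c\,a$, with $c=\gamma/(\mu+\gamma)$. For $\delta\le c/2$, the form $b+\delta w$ is thus coercive on $\mathcal E^\perp$. Its Schur complement on $\mathcal E$ is the matrix
\[
\begin{pmatrix}-\alpha&0\\0&\beta\end{pmatrix}+\delta\,w|_{\mathcal E}-\delta^2B,\qquad0\le B\le2\mu/c .
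\]
Here $\beta=\lambda_2(\bk)-\lambda_D\ge0$. Also $\alpha=\lambda_D-\lambda_1(\bk)\ge0$ by Theorem \ref{th.global}, and $\alpha\to0$. For large $g$ and small $\delta$, the determinant is at most
\[
C\delta^2(\alpha+C\delta^2)-\delta^2(\mu/2-C\delta)^2<0 ,
\]
with $C$ independent of $g$ and $\bk$.
\end{proof}

\begin{theorem}[Edge states at high contrast]\label{th.contrast}
There is $g_*$ such that the following holds for every $g\ge g_*$.
\begin{enumerate}
\item The conclusions of Theorem \ref{th.global} hold for $\bbA_g$. In particular, $\bbA_g$ satisfies the zigzag no-fold condition.
\item Corollary \ref{cor.edge} applies to $\bbA_g$, with $\sigma_1=\chi$ and $V_1=0$.
\item Let $(\theta_0,\theta_1)$ be admissible, with $\theta_0\ge\pi/3$, and let
\[
0<\delta<\min\Big(\frac{\lambda_D}{\lambda_-}-1,\ 1-\frac{\lambda_D}{\lambda_+}\Big).
\]
For every profile $\zeta$ as in Corollary \ref{cor.edge}, the wall $\widetilde\sigma=\sigma_g+\delta\zeta(x)\chi$ has an edge state at each energy in an open interval containing $\lambda_D$.
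\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 follows from $\condD$.

For part 2, note that $w$ is rotation invariant, so $w(\Phi_1,\Phi_2)=0$. Its eigenvalues on the eigenspace at $\bK$, or at $\bK'$, are therefore $\pm\vartheta$. Step 1 of the preceding proof gives $|\vartheta|\to\mu$, so $\vartheta\ne0$ for large $g$.

For part 3, we have $\lambda_+\le\mu$ and $\lambda_D\to\mu$. After increasing $g_*$, the bound on $\delta$ thus implies $\delta\le\delta_*$. By Proposition \ref{prop.gap} and admissibility, $\lambda_D\notin\spec\bbA_+(\theta)$ for $\theta\in[\theta_0,\theta_1]$. The wall has size $(\delta,0)$, and the bound on $\delta$ is \eqref{eq.window} for $\lambda=\lambda_D$. Both conditions persist for $\lambda$ near $\lambda_D$, and Theorem \ref{th.edge} applies.
\end{proof}

\appendix
\section{Spectral flow and essential spectrum}\label{app.sf}

A norm continuous path of bounded self-adjoint Fredholm operators, with invertible endpoints, has an integer spectral flow. This integer counts the eigenvalues crossing $0$ upward, minus those crossing downward. It is additive under concatenation and direct sums, is invariant under homotopies that keep the endpoints invertible, and vanishes on invertible paths \cite{Ph96}.

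For a norm resolvent continuous family of operators $H\ge-\eta$, the spectral flow through $\lambda$ is that of $(\lambda+C)^{-1}-(H+C)^{-1}$, with $C=\eta+1$. This operator is Fredholm when $\lambda$ is outside the essential spectrum of $H$. After conjugation by $\rme^{\rmi\theta y}$, the forms of Section \ref{sec.edge} have a domain independent of $\theta$. They depend continuously on $\theta$ and on the coefficients in $L^\infty$, which gives norm resolvent continuity.

\begin{lemma}\label{lem.ess}
The essential spectrum of $\widetilde\bbA(\theta)$ is contained in $\spec\bbA_+(\theta)$.
\end{lemma}

\begin{proof}
Let $\lambda\notin\spec\bbA_+(\theta)$, and let $u_n$ be a normalized, weakly null sequence with $(\widetilde\bbA(\theta)-\lambda)u_n\to0$. It is bounded in $H^1$. It tends to zero in $L^2_{\rm loc}$ by Rellich's theorem, and then in $H^1_{\rm loc}$ by Caccioppoli's inequality. Let $\psi$ be a smooth function of $x$, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. Since the coefficients converge as $x\to+\infty$, we have $(\bbA_+(\theta)-\lambda)(\psi u_n)\to0$ in $H^{-1}$. Hence $\psi u_n\to0$. The mirror image of $\bbA_+(\theta)$ has the same spectrum, so the same argument applies as $x\to-\infty$. Thus $u_n\to0$ in $L^2$, a contradiction.
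\end{proof}

\begin{lemma}\label{lem.robin}
Let $H(\theta,r)$ be the half-plane operator in Step 3 of the proof of Theorem \ref{th.edge}. Then $F(\theta,r)=(H(\theta,r)+C)^{-1}$ is norm continuous on $[\theta_0,\theta_1]\times[0,\infty]$. The essential spectrum of $H(\theta,r)$ does not depend on $r$.
\end{lemma}

\begin{proof}
The operator $F(\theta,0)-F(\theta,\infty)$ maps bounded sets to $H^1$-bounded sets of solutions of $(\bbA_++C)u=0$ in $x>0$. By the energy estimate with weight $\rme^{cx}$, such solutions decay exponentially and uniformly in $L^2$. So this operator is compact. We have
\[
0\le F(\theta,r)-F(\theta,\infty)\le F(\theta,0)-F(\theta,\infty).
\]
The middle term is therefore compact, which gives the claim on the essential spectrum. As $r\to\infty$ it decreases strongly to zero, by monotone convergence of forms \cite{Si78}. Being compact, it converges in norm. Continuity at finite $r$ follows from the trace inequality. Continuity in $\theta$ is uniform in $r$, because the boundary term is nonnegative and independent of $\theta$.
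\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AW26} P. Amenoagbadji and M. I. Weinstein, \emph{Continuum honeycomb Schr\"odinger operators with incommensurate line defects}, arXiv:2604.16712 (2026).

\bibitem{Be92} P. B\'erard, \emph{Transplantation et isospectralit\'e I}, Math. Ann. 292 (1992).

\bibitem{BC18} G. Berkolaiko and A. Comech, \emph{Symmetry and Dirac points in graphene spectrum}, J. Spectr. Theory 8 (2018).

\bibitem{CW21} M. Cassier and M. I. Weinstein, \emph{High contrast elliptic operators in honeycomb structures}, Multiscale Model. Simul. 19 (2021); arXiv:2103.16682.

\bibitem{Dr19a} A. Drouot, \emph{Characterization of edge states in perturbed honeycomb structures}, Pure Appl. Anal. 1 (2019).

\bibitem{Dr19b} A. Drouot, \emph{The bulk-edge correspondence for continuous honeycomb lattices}, Comm. Partial Differential Equations 44 (2019).

\bibitem{DW20} A. Drouot and M. I. Weinstein, \emph{Edge states and the valley Hall effect}, Adv. Math. 368 (2020).

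\bibitem{FLW16} C. L. Fefferman, J. P. Lee-Thorp and M. I. Weinstein, \emph{Edge states in honeycomb structures}, Ann. PDE 2 (2016).

\bibitem{FLW18} C. L. Fefferman, J. P. Lee-Thorp and M. I. Weinstein, \emph{Honeycomb Schr\"odinger operators in the strong binding regime}, Comm. Pure Appl. Math. 71 (2018).

\bibitem{FW12} C. L. Fefferman and M. I. Weinstein, \emph{Honeycomb lattice potentials and Dirac points}, J. Amer. Math. Soc. 25 (2012).

\bibitem{Fr91} L. Friedlander, \emph{Some inequalities between Dirichlet and Neumann eigenvalues}, Arch. Ration. Mech. Anal. 116 (1991).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Go22} D. Gontier, \emph{Edge states for second order elliptic operators in a channel}, J. Spectr. Theory 12 (2022).

\bibitem{HKSW07} J. M. Harrison, P. Kuchment, A. Sobolev and B. Winn, \emph{On occurrence of spectral edges for periodic operators inside the Brillouin zone}, J. Phys. A 40 (2007).

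\bibitem{HH03} B. Helffer and T. Hoffmann-Ostenhof, \emph{Spectral theory for periodic Schr\"odinger operators with reflection symmetries}, Comm. Math. Phys. 242 (2003).

\bibitem{HLL26} Y. Huang, B. Li and P. Liu, \emph{Dirac points in high-contrast dielectric honeycomb structures}, arXiv:2610.19426 (2026).

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1995.

\bibitem{LWZ19} J. P. Lee-Thorp, M. I. Weinstein and Y. Zhu, \emph{Elliptic operators with honeycomb symmetry: Dirac points, edge states and applications to photonic graphene}, Arch. Ration. Mech. Anal. 232 (2019).

\bibitem{LLQZ24} W. Li, J. Lin, J. Qiu and H. Zhang, \emph{Interface modes in honeycomb topological photonic structures with broken reflection symmetry}, arXiv:2405.03238.

\bibitem{LLQZ25} W. Li, J. Lin, J. Qiu and H. Zhang, \emph{Mathematical theory for photonic Hall effect in honeycomb photonic crystals}, arXiv:2512.24477.

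\bibitem{Ph96} J. Phillips, \emph{Self-adjoint Fredholm operators and spectral flow}, Canad. Math. Bull. 39 (1996).

\bibitem{SSZ08} G. W. Semenoff, V. Semenoff and F. Zhou, \emph{Domain walls in gapped graphene}, Phys. Rev. Lett. 101 (2008).

\bibitem{Si78} B. Simon, \emph{A canonical decomposition for quadratic forms with applications to monotone convergence theorems}, J. Funct. Anal. 28 (1978).

\bibitem{TZ23} G. C. Thiang and H. Zhang, \emph{Bulk-interface correspondences for one-dimensional topological materials with inversion symmetry}, Proc. R. Soc. A 479 (2023).

\end{thebibliography}
\end{document}
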